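\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Convexity and uniqueness of the optimal insulation]
{Convexity and uniqueness of the optimal insulation in a heat conduction problem}
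\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a smooth bounded convex domain of $\R^n$, $n\ge3$, the volume
constrained heat conduction problem with constant boundary temperature has
exactly one solution, and that its free boundary is convex and analytic. This
holds for every volume, for the Laplacian and for the $p$-Laplacian with
$1<p\le n-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The wall of a container $\Omega\subset\R^n$ is kept at a constant temperature.
We are given a fixed volume of insulating material with which to line it, and
the cavity that remains is kept at temperature zero. Which cavity makes the
loss of heat smallest? If $\Omega$ is a ball, symmetrization shows that it is a
concentric ball. In this paper we treat arbitrary smooth convex containers. We
show that the best cavity is unique and convex, and that its boundary has no
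singular points.

The problem was introduced by Aguilera, Alt and Caffarelli \cite{AAC}, building
on \cite{AC}. It was extended to nonconstant temperatures in \cite{ACS}, to
nonlinear costs in \cite{T1}, to the $p$-Laplacian in \cite{FMW,OT}, and to
weakly coupled systems by Fotouhi, Safdari and Shahgholian \cite{FSS}. These
works give the existence of an optimal configuration and, in many cases, the
smoothness of the free boundary away from a small singular set. The local
theory does not remove this set. For $p=2$ singular minimizing cones are absent
when $n\le6$ \cite{CJK,JS,OA}, but they exist when $n\ge7$ \cite{DJ}; for
estimates of the singular set when $p\ne2$ see \cite{DNY}. Uniqueness and full
regularity were obtained by Teixeira \cite{T2} under symmetry assumptions on
the wall.

An optimal configuration solves the interior Bernoulli problem. Flucher and
Rumpf \cite{FR} divided the solutions of that problem into stable (elliptic)
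and unstable (hyperbolic) ones, and raised the question of how much of the
picture seen in a ball survives in a convex domain. Henrot and Shahgholian
\cite{HS} constructed a maximal convex solution for each prescribed gradient
above a threshold. The threshold was studied in \cite{CT,BS}, and hyperbolic
solutions in \cite{HO}. To our knowledge it has remained open whether the
optimal cavity of a given volume is convex, and whether it is unique, even for
the Laplacian in $\R^3$.

The main difficulty is that small cavities are hyperbolic solutions, so
comparison with subsolutions and supersolutions does not single them out.
Moreover, a general convex container admits no symmetrization. We instead
compare a convex solution directly with an arbitrary competitor. We extend the
solution to a half-space of one more dimension so that its sublevel sets are
intersections of half-balls. We then carry the centers of these balls over to
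the level sets of the competitor by a parabolic Monge--Amp\`ere equation.

Several ingredients have well-known ancestors. Mass transport was used by McCann
\cite{Mc} to prove convexity and uniqueness results for planar crystals, and in
\cite{CNV} to prove sharp Sobolev inequalities. Our lower bounds for the energy
are of the calibration type of \cite{ABD}. For $p=2$ the extension operator is
an endpoint case of the one in \cite{CSi}. The proof of Theorem \ref{thm:hull}
adapts the envelope method of \cite{ALL,CSa}, with reflections as in the mirror
coupling of \cite{Ke}. The parabolic equation is a variant of Krylov's
\cite{Kr}.

We now formulate the problem precisely. Throughout the paper $q:=p-1$ and
$k:=p+1$. For a bounded open set $\Omega\subset\R^n$ and $0<V<|\Omega|$ let
\[
\cA(\Omega,V):=\big\{v:\ 1-v\in W_0^{1,p}(\Omega),\ |\{v=0\}|\ge V\big\},
\]
where $v$ is extended by $1$ outside $\Omega$. Set
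\[
\cE(v):=\int|\nabla v|^p\,dx,\qquad I(\Omega,V):=\inf_{\cA(\Omega,V)}\cE .
\]
Here $|\Omega|-V$ is the available volume of insulator. For a stationary
temperature $v$, the energy $\cE(v)$ equals the heat flow
$\int_{\partial\Omega}|\nabla v|^{p-2}\partial_\nu v\,d\sigma$.

\begin{thm}\label{thm:main}
Let $n\ge3$ and $1<p\le n-1$. Let $\Omega\subset\R^n$ be a bounded convex
domain with smooth boundary, and let $0<V<|\Omega|$. Then:
\begin{enumerate}
\item $\cE$ has exactly one minimizer $u$ in $\cA(\Omega,V)$.
\item The set $K=\{u=0\}\subset\Omega$ is a strictly convex body of volume $V$,
and the whole of $\partial K$ is an analytic hypersurface.
\item For some $\lambda>0$, the function $u$ is a classical solution of
\begin{equation}\label{eq:Bern}
\begin{cases}
\Delta_pu=0 & \text{in }\Omega\setminus K,\\
u=1 & \text{on }\partial\Omega,\\
u=0,\ |\nabla u|=\lambda & \text{on }\partial K.
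\end{cases}
\end{equation}
No other convex body of volume $V$ gives a solution of \eqref{eq:Bern}, for any
value of $\lambda$.
\end{enumerate}
\end{thm}

The theorem covers the original problem of \cite{AAC}, with constant
temperature, in every dimension $n\ge3$. The proof also gives a
Brunn--Minkowski inequality for the least heat loss (Corollary \ref{cor:BM}),
and it applies to the system of \cite{FSS} with constant temperatures and a
linear cost (Corollary \ref{cor:system}). We do not settle the range $p>n-1$,
which includes the planar case.

\subsection{Structure of the paper}

In Section 2 we minimize among convex cavities only, and show that the minimizer
satisfies the Bernoulli condition in a weak form. In Section 3 we extend its
temperature to the upper half-space and establish the geometry of the level
sets of the extension. Section 4 contains the transport argument, which is
where the condition $p\le n-1$ is needed.

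In Section 5 we return to the original problem. We prove that the convex
solution minimizes among all competitors and that there is no other minimizer.
Section 6 gives the analyticity of the free boundary and completes the proof of
Theorem \ref{thm:main}.

\section{The Convex Problem}

Unless stated otherwise, $n$, $p$ and $\Omega$ are as in Theorem
\ref{thm:main}. A convex body is a compact convex set with nonempty interior.
We write $P(K)$ for its perimeter, $\nu$ for outer unit normals, and
$h_A(e)=\sup_{x\in A}x\cdot e$ for the support function of a bounded set $A$.

For a convex body $K\subset\overline\Omega$, let $\capa K$ be the infimum of
$\cE(v)$ over all $v$ with $1-v\in W_0^{1,p}(\Omega)$ and $v=0$ a.e.\ on $K$.
When it is finite, it is attained by a unique function $u_K$. If
$K\subset\Omega$, then by a theorem of Lewis \cite{Le} the function $u_K$ is
continuous, its sublevel sets are convex, and it is analytic with nonvanishing
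gradient in $\Omega\setminus K$. If $K$ touches $\partial\Omega$, then $u_K$ is
the decreasing limit of the potentials of convex bodies exhausting $\inte K$.
In both cases
\[
K_t:=\overline{\{u_K<t\}},\qquad 0<t<1,
\]
is a convex body containing $K$.

\begin{lem}\label{lem:grow}
If $\capa K<\infty$ and $0<t<1$, then
\[
\capa K_t\le(1-t)^{-q}\capa K,\qquad
|K_t|-|K|\ge t\,P(K)^{p/q}(\capa K)^{-1/q}.
\]
\end{lem}

\begin{proof}
Let $u=u_K$. Testing the equation with $\min\{u,t\}-tu$ gives
$\int_{\{u<t\}}|\nabla u|^p=t\capa K$. The first inequality follows by using
$(u-t)^+/(1-t)$ as a competitor. Since $P(K_s)\ge P(K)$ for all $s$, the coarea
formula and H\"older's inequality give
\[
tP(K)\le\int_{K_t\setminus K}|\nabla u|\,dx\le(t\capa K)^{1/p}\big(|K_t|-|K|\big)^{q/p},
\]
which is the second one.
\end{proof}

\begin{lem}\label{lem:cut}
Let $1-v\in W_0^{1,p}(\Omega)$, and let $\ell\le1$ be Lipschitz on $\Omega$.
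Suppose $\nabla\ell=\Lambda e$ a.e.\ on $\{\ell>v\}$, where $\Lambda>0$ and $e$
is a unit vector. Then
\[
\cE(v)-\cE(\max\{v,\ell\})\ge q\Lambda^p\,\big|\{v=0<\ell\}\big| ,
\]
and the left hand side is positive unless $v\ge\ell$ a.e.
\end{lem}

\begin{proof}
As $(\ell-v)^+\in W_0^{1,p}(\Omega)$, its gradient has integral zero. So the
left hand side equals
\[
\int_{\{\ell>v\}}|\nabla v|^p-\Lambda^p-p\Lambda^qe\cdot(\nabla v-\Lambda e)\,dx .
\]
The integrand is nonnegative, vanishes only where $\nabla v=\Lambda e$, and
equals $q\Lambda^p$ a.e.\ on $\{v=0\}$.
\end{proof}

We call $u=u_K$ a \emph{convex solution} if $K\subset\Omega$ is a convex body
and, for some $\lambda>0$,
\begin{equation}\label{eq:convsol}
|\nabla u|\le\lambda\quad\text{in }\Omega\setminus K,\qquad
\cE(u)=\lambda^qP(K).
\end{equation}
The flux $\int_{\partial K_t}|\nabla u|^q\,d\sigma$ equals $\cE(u)$ for every
$t$, and $P(K_t)\to P(K)$ as $t\to0$. Hence every convex solution satisfies
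\begin{equation}\label{eq:weakBC}
\lim_{t\to0}\int_{\partial K_t}\big(\lambda^q-|\nabla u|^q\big)\,d\sigma
=\lim_{t\to0}\int_{\partial K_t}\big(\lambda^p-|\nabla u|^p\big)\,d\sigma=0 .
\end{equation}

\begin{rem*}
A classical solution of \eqref{eq:Bern} with $K$ convex satisfies
\eqref{eq:convsol}. Indeed, comparison with affine functions in slabs shows
that $t\mapsto h_{K_t}(e)$ is convex. Its derivative is the value of
$1/|\nabla u|$ at the point of $\partial K_t$ with normal $e$, and this tends
to $1/\lambda$ as $t\to0$. So $|\nabla u|\le\lambda$. The second condition
follows by letting $t\to0$ in the flux.
\end{rem*}

\begin{thm}\label{thm:exist}
For every $V\in(0,|\Omega|)$ there is a convex solution with $|K|=V$.
\end{thm}

\begin{proof}
By Blaschke's selection theorem and weak lower semicontinuity, there is a convex
body $K\subset\overline\Omega$ of least capacity among those of volume $V$. By
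monotonicity it also has least capacity among those of volume at least $V$. Let
$u=u_K$, and define $\lambda$ by $\capa K=\lambda^qP(K)$. We claim that
\begin{equation}\label{eq:speed}
h_{K_t}(e)-h_K(e)\ge t/\lambda\qquad\text{for }|e|=1,\ 0<t<1 .
\end{equation}
Otherwise $\Lambda(h_{K_t}(e)-h_K(e))<t$ for some $e$, $t$ and
$\Lambda>\lambda$. For small $\delta>0$ put
\[
\ell=\min\{t,\Lambda(x\cdot e-h_K(e)+\delta)\},\qquad K'=K\cap\{\ell\le0\},
\]
and $m=|K\setminus K'|>0$. We have $\ell<t$ on $K_t$, and $u\ge t\ge\ell$
outside $K_t$. So Lemma \ref{lem:cut} gives $\capa K'\le\capa K-q\Lambda^pm$.
Now let
\[
s:=m(\capa K)^{1/q}P(K')^{-p/q}=(1+o(1))\frac{\lambda m}{P(K)}
\qquad\text{as }\delta\to0 .
\]
By Lemma \ref{lem:grow} we have $|K'_s|\ge V$ and
\[
\capa K'_s\le(1-s)^{-q}\capa K'\le\capa K-q\big(\Lambda^p-\lambda^p-o(1)\big)m .
\]
This contradicts the minimality of $K$, and \eqref{eq:speed} follows.

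In particular $K\subset\Omega$. Let $x\in\partial K_t$ have normal $e$. In the
part of $\Omega$ where $h_K(e)<y\cdot e<h_{K_t}(e)$, the comparison principle
gives
\[
u(y)\ge t\,\frac{y\cdot e-h_K(e)}{h_{K_t}(e)-h_K(e)} .
\]
Equality holds at $y=x$. Hence $|\nabla u(x)|\le\lambda$ by \eqref{eq:speed}.
\end{proof}

\section{Extension of solutions to the convex problem}

From now on $u=u_K$ is a convex solution. Note that each $K_t$ is strictly
convex, since its boundary is compact and analytic. We write $X=(x,w)$ for the
points of $\R^n\times[0,\infty)$, identify $\R^n$ with $\{w=0\}$, and regard
$u$ also as a function of $X$ that does not depend on $w$. Consider the
equation
\begin{equation}\label{eq:ext}
\dv\big(w^{-1}|\nabla U|^{p-2}\nabla U\big)=0 .
\end{equation}
In $\{w>0\}$ its weak solutions are locally $C^{1,\alpha}$, and they obey the
comparison principle and Harnack's inequality \cite{HKM,Li1}. Where
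$\nabla U\ne0$ they are smooth, and \eqref{eq:ext} reads
\[
\cL U:=a(\nabla U):\nabla^2U-\frac{U_w}{w}=0,\qquad
a(\xi):=\mathrm{Id}+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}.
\]

For a compact set $A\subset\R^n\times[0,\infty)$ and $o\in\R^n$ let
$r_A(o):=\max_{Y\in A}|Y-o|$, and define the \emph{hull}
\[
\widehat A:=\{X:\ w\ge0,\ |X-o|\le r_A(o)\text{ for all }o\in\R^n\}.
\]
The function $|X-o|^2$ is affine in the coordinates $(x,|X|^2)$. So, by the
separation theorem, $X\in\widehat A$ if and only if there are finitely many
$Y_i=(y_i,w_i)\in A$ and $a_i>0$ with
\begin{equation}\label{eq:comb}
\sum a_i=1,\qquad x=\sum a_iy_i,\qquad|X|^2\le\sum a_i|Y_i|^2 .
\end{equation}
The set $\widehat K$ is a convex body in $\R^{n+1}$, contained in
$K\times[0,\infty)$. We put
$\mathcal D:=(\Omega\times(0,\infty))\setminus\widehat K$.

\begin{lem}\label{lem:U}
There is a continuous function $U$ on $\R^n\times[0,\infty)$ which solves
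\eqref{eq:ext} in $\mathcal D$ and equals $u$ outside $\mathcal D$. It
satisfies $u<U<1$ in $\mathcal D$, and $U\to1$ uniformly as $w\to\infty$.
\end{lem}

\begin{proof}
Let $U_j$ solve \eqref{eq:ext} in $\mathcal D\cap\{1/j<w<j\}$ with boundary
values $u$. Then $0\le U_j\le1$. Also $U_j\ge u$, since $u$ solves
\eqref{eq:ext} above $\Omega\setminus K$. The exterior cone condition holds, so
a subsequence converges locally uniformly in
$\overline{\mathcal D}\cap\{w>0\}$ to a solution $U$. For
$x_0\in\overline\Omega$ and $\varepsilon>0$, the function
\[
u(x_0)+\varepsilon+C(|x-x_0|^2+w)
\]
is a supersolution in $\{w<1/(2n+2p)\}$. It lies above all $U_j$ there if $C$
is large. Thus $U$ takes the values $u$ continuously on $\{w=0\}$.

Let $m(b)=\sup_{w\ge b}(1-U)$. On $\{b<w<b+2\}$ the weight is comparable to a
constant, uniformly for large $b$. The H\"older estimate at the lateral
boundary and Harnack's inequality for $m(b)-(1-U)$ give
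$m(b+1)\le\theta m(b)$ with a fixed $\theta<1$. So $U\to1$.

By Harnack's inequality $0<U<1$ in $\mathcal D$. Suppose $U=u$ at a point of
$(\Omega\setminus K)\times(0,\infty)$. Then $\nabla U=\nabla u\ne0$ there, and
the strong maximum principle gives $U=u$ nearby. By connectedness $U=u$ in this
whole set, which contradicts $U\to1$.
\end{proof}

For $0\le t<1$ the set $A_t:=\{U\le t\}$ is compact, and $A_0=\widehat K$. In
this section we write $r(o,t):=r_{A_t}(o)$.

\begin{lem}\label{lem:radius}
For every $T<1$ there is $C_T$ such that, for $o\in\R^n$ and $0\le s<t\le T$,
\[
(t-s)/\lambda\le r(o,t)-r(o,s)\le C_T(t-s).
\]
\end{lem}

\begin{proof}
By continuity of $U$ we have $r(o,s)<r(o,t)$. Let $\ell$ be the affine function
of $|X-o|$ that equals $s$ on the sphere of radius $r(o,s)$ and $t$ on the
sphere of radius $r(o,t)$. Then $\ell\le U$ on both spheres. Between them we
have $\cL\ell\ge0$, and $\ell(\cdot,0)$ is $p$-subharmonic. Applying the
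comparison principle first on $\{w=0\}$ and then in $\mathcal D$, we get
$\ell\le U$ between the spheres. This says that $r(o,\cdot)$ is convex on
$[0,1)$.

Since $|\nabla u|\le\lambda$, we have
$r(o,t)\ge r_K(o)+t/\lambda=r(o,0)+t/\lambda$. For $T<T'<1$ we have
$r(o,T')-r(o,T)\le\operatorname{diam}A_{T'}$. Both bounds now follow from
convexity.
\end{proof}

Suppose that $0<t<1$, $Y\in A_t$ and $|Y-o|=r(o,t)$. We have
$|X-o|\le r(o,U(X))$ for all $X$ near $Y$. So Lemma \ref{lem:radius} gives
\begin{equation}\label{eq:contact}
U(Y)=t,\qquad\nabla U(Y)=\frac1N\,\frac{Y-o}{|Y-o|}
\quad\text{with }\ \frac1\lambda\le N<\infty .
\end{equation}
If $Y\in\{w=0\}$, then $\nabla U$ is to be read as $\nabla u$.

\begin{thm}\label{thm:hull}
For $0<t<1$ we have $\widehat{A_t}=A_t$. Moreover $U_w>0$ and
$|\nabla U|\le\lambda$ in $\mathcal D$.
\end{thm}

\begin{proof}
Let $U^*(X)$ be the least $t\in[0,1)$ with $X\in\widehat{A_t}$, and let
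$U^*(X)=1$ if there is none. By Lemma \ref{lem:radius} this function is well
defined and lower semicontinuous. We have $u\le U^*\le U$, because
$A_t\subset K_t\times[0,\infty)$. Also $U^*\to1$ at infinity, and $U^*>0$ in
$\mathcal D$.

We first show that each $X\in\mathcal D$ satisfies
\begin{equation}\label{eq:sphere}
|X-o|=r(o,t)\quad\text{for some }o\in\R^n,\quad\text{where }t=U^*(X).
\end{equation}
Write $X$ as in \eqref{eq:comb} with $Y_i\in A_t$. If $x\in\partial K_t$, then
$y_i=x$ by strict convexity and $w_i=0$ by Lemma \ref{lem:U}, which forces
$w=0$. So $x\in\inte K_t$. Hence $r(o,t)-|X-o|$ has a positive lower bound for
large $|o|$. Its infimum over all $o$ is zero, for otherwise Lemma
\ref{lem:radius} would give $U^*(X)<t$. This proves \eqref{eq:sphere}. In view
of \eqref{eq:contact}, it now suffices to show that $U^*=U$.

Suppose not, and let $g(s)=s-\varepsilon s(1-s)$. For small $\varepsilon>0$ the
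function $g(U)-U^*$ attains a positive maximum $M$ at some $X\in\mathcal D$.
Thus $\varphi:=g(U)-M$ touches $U^*$ from below at $X$. Take $t,o,Y_i,a_i$ as
above, and put $r=r(o,t)$ and $F=\frac12|\cdot-o|^2$. Since
$F(X)\le\sum a_iF(Y_i)$, all the $Y_i$ lie on the sphere, and equality holds in
\eqref{eq:comb}. By \eqref{eq:contact} we have $\nabla U(Y_i)=\nu_i/N_i$, where
$\nu_i=(Y_i-o)/r$. Set
\[
\nu=\frac{X-o}{r},\qquad N=\sum a_iN_i,\qquad\theta_i=\frac{N_i}{N},\qquad
\beta=\sum a_i(\theta_i-1)^2 .
\]
Let $O_i$ be the reflection of $\R^{n+1}$ in the direction $\nu-\nu_i$ (the
identity if $\nu=\nu_i$), so that $O_i\nu=\nu_i$. A bar will denote the
projection of a vector to $\R^n$.

Fix $\xi\in\R^{n+1}$, and let $\mu=\xi\cdot\nu/N$ and $\xi_i=\theta_iO_i\xi$.
Then $\xi_i\cdot\nu_i=N_i\mu$. So there are smooth curves $Y_i(s)$ through
$Y_i$ with
\[
Y_i'(0)=\xi_i,\qquad U(Y_i(s))=t+\mu s .
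\]
If $w_i=0$ we take the curve in $\R^n$, with velocity $\bar\xi_i$. The
projection of $\xi-O_i\xi$ is a multiple of $x-y_i$, and $\sum a_i\theta_i=1$.
Hence there are numbers $b_i$ with
\[
\sum b_i=0,\qquad\bar\xi-\sum a_i\bar\xi_i=\sum b_iy_i .
\]
When $\xi=\nu$ we may take $b_i=a_i(1-\theta_i)/r$. Define a smooth curve
$X(s)$ through $X$ by
\[
x(s)=\sum(a_i+sb_i)\,y_i(s),\qquad F(X(s))=\sum(a_i+sb_i)\,F(Y_i(s)).
\]
Its velocity at $s=0$ has the same projection as $\xi$, and the same scalar
product with $\nu$. Since $\nu\notin\R^n$, we get $X'(0)=\xi$. By
\eqref{eq:comb},
\begin{equation}\label{eq:curve}
\varphi(X(s))\le U^*(X(s))\le t+\mu s ,
\end{equation}
with equality at $s=0$. As $\xi$ is arbitrary, $\nabla\varphi(X)=\nu/N\ne0$.
Therefore $U$ is smooth near $X$, and $\cL\varphi=qg''|\nabla U|^2>0$ at $X$.

Next consider the quadratic forms
\[
\cQ(\xi)=rN\,\nabla^2\varphi(X)(\xi,\xi)-|\xi|^2,\qquad
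\cQ_i(\xi)=rN_i\,\nabla^2U(Y_i)(\xi,\xi)-|\xi|^2 .
\]
If $w_i=0$, we replace $U$ and $\xi$ by $u$ and $\bar\xi$ in the definition of
$\cQ_i$. At $s=0$ the first two derivatives of $F(Y_i(s))$ are $rN_i\mu$ and
$-\cQ_i(\xi_i)$. By \eqref{eq:curve}, the second derivative of $F(X(s))$ is at
most $-\cQ(\xi)$. Hence
\begin{equation}\label{eq:Q}
\cQ(\xi)\le\sum a_i\theta_i^2\,\cQ_i(O_i\xi)-2r\mu\sum b_iN_i .
\end{equation}
The term $-2r\mu\sum b_iN_i$ vanishes if $\xi\perp\nu$, and equals $2\beta$ if
$\xi=\nu$. Since $\varphi_w/w=1/(rN)$ at $X$, we have
\[
\tr_{\nu^\perp}\cQ+q\,\cQ(\nu)=rN\,\cL\varphi-(n-1+q).
\]
In the same way $\tr_{\nu_i^\perp}\cQ_i+q\,\cQ_i(\nu_i)=-(n-1+q)$. This follows
from $\cL U=0$ if $w_i>0$, and from $\Delta_pu=0$ if $w_i=0$. Sum \eqref{eq:Q}
over an orthonormal basis of $\nu^\perp$, and add $q$ times \eqref{eq:Q} for
$\xi=\nu$. As $\sum a_i\theta_i^2=1+\beta$, we obtain
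\[
rN\,\cL\varphi(X)\le-(n-1+q)\beta+2q\beta=(p-n)\beta\le0,
\]
which is a contradiction.
\end{proof}

We also need the behavior of $U$ near $\{w=0\}$. In $\mathcal D$ put
\[
c:=|\nabla U|^{p-2}\,U_w/w>0 .
\]

\begin{lem}\label{lem:base}
As $w\to0$, locally uniformly for $x\in\Omega\setminus K$, we have
\[
\nabla U\to(\nabla u,0),\qquad c=O(1),\qquad w\,|\nabla c|\to0 .
\]
\end{lem}

\begin{proof}
Let $e\in\R^n$ be a unit vector orthogonal to $\nabla u(x)$. The point $(x,w)$
lies in the hull of the two points $x\pm we$. So Theorem \ref{thm:hull} gives
\[
0\le U(x,w)-u(x)\le\max_\pm u(x\pm we)-u(x)\le Cw^2 .
\]
Let $x_j\to x_0\in\Omega\setminus K$ and $s_j\to0$. The functions
$(U(x_j+s_jx,s_jw)-u(x_j))/s_j$ solve \eqref{eq:ext}. They converge to
$\nabla u(x_0)\cdot x$ locally uniformly, hence in
$C^{1,\alpha}_{\rm loc}(\{w>0\})$. This gives the first assertion.

The functions $f_j=s_j^{-2}(U-u)(x_j+s_jx,s_jw)$ satisfy $0\le f_j\le Cw^2$ and
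\[
a(\nabla U):\nabla^2f_j-\frac{\partial_wf_j}{w}
=\big(a(\nabla u)-a(\nabla U)\big):\nabla^2u ,
\]
where $U$ and $u$ are evaluated at the rescaled point. By the Schauder
estimates, a subsequence converges in $C^2_{\rm loc}(\{w>0\})$ to a function
$w^2f$, where $f$ is bounded and
\[
a(\nabla u(x_0)):\nabla_x^2f+f_{ww}+3f_w/w=0 .
\]
After a linear change of $x$, this says that $f(x,|y|)$ is harmonic in
$\R^n\times(\R^4\setminus\{0\})$. The singularity is removable, so $f$ is
constant. Thus at $(x_j,s_j)$ the quantities $\nabla^2U$ and $U_w/w$ stay
bounded, while $\nabla_xU_w$ and $U_{ww}-U_w/w$ tend to zero. The assertions on
$c$ follow.
\end{proof}

\section{The transport inequality}

Let $G=\{(x,t):0<t<1,\ x\in\inte K_t\}$. By Theorem \ref{thm:hull}, the
equation $U(x,w)=t$ defines a smooth positive function $w(x,t)$ on $G$, with
$w_t>0$, and
\begin{equation}\label{eq:concave}
x\mapsto|x|^2+w(x,t)^2\quad\text{is concave.}
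\end{equation}
For functions of a space variable and $t$, the symbols $\nabla$ and $\dv$ act on
the space variable, while $D$ and $\Div$ act on all $n+1$ variables. On $G$ we
define the vector field
\[
Z=(z,\pi):=\Big(|\nabla U|^{p-2}\nabla_xU,\ \frac qp|\nabla U|^p\Big)\Big|_{(x,w(x,t))} .
\]
In terms of $w$,
\begin{equation}\label{eq:Zw}
z=-\frac{N^{-q}\,\nabla w}{\sqrt{1+|\nabla w|^2}},\qquad\pi=\frac qpN^{-p},
\qquad\text{where }N=\frac{w_t}{\sqrt{1+|\nabla w|^2}} .
\end{equation}
We also view $c$ as a function on $G$. We have
\begin{equation}\label{eq:dpi}
Dw=\frac{(-\nabla_xU,1)}{U_w},\qquad d\pi=\nabla_xU\cdot dz+U_w\,d(cw).
\end{equation}
By \eqref{eq:dpi} and the chain rule, $\Div Z$ is the $p$-Laplacian of $U$ in
$\R^{n+1}$. So \eqref{eq:ext} gives $\Div Z=c$.

We now describe a family of fields of the same type. Let $r(o,t)$ be any smooth
positive function that is convex and $1$-Lipschitz in $o$. Let $\Psi(o,t)$ be
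smooth with $\nabla^2\Psi>0$ and $\Psi_t>0$, and put $N_\Psi=\Psi_t/r$. At the
point $(y,t)$ with $y=-\nabla\Psi(o,t)$ we define
\[
Z_\Psi(y,t):=\Big(-N_\Psi^{-q}\,\nabla r,\ \frac qpN_\Psi^{-p}\Big)(o,t).
\]
Let $W_\Psi=(\nabla^2\Psi)^{-1}$. As a function of $(y,t)$, the point $o$ has
derivatives $-W_\Psi$ and $-W_\Psi\nabla(rN_\Psi)$. The chain rule gives
\begin{equation}\label{eq:div}
\Div Z_\Psi=N_\Psi^{-k}\,\cB[\Psi],
\end{equation}
where, with all derivatives taken in $(o,t)$,
\[
\cB[\Psi]:=N_\Psi^2\tr(W_\Psi\nabla^2r)
+qr\,W_\Psi\nabla N_\Psi\cdot\nabla N_\Psi-q\,\partial_tN_\Psi .
\]
(The two terms containing $W_\Psi\nabla N_\Psi\cdot\nabla r$ cancel.) The key
property of $\cB$ is that each of its three terms is convex in $\Psi$.

Given a field $Z=(z,\pi)$, a map $S(x,t)\in\R^n$ and a function $\tau(x,t)$, we
write $\xi=S-x$ and
\[
\cY(Z,S,\tau):=Z-(\tau-1)(qz,p\pi)+(\Div Z)(\xi,0)-(\xi\cdot\nabla)Z .
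\]

\begin{lem}\label{lem:point}
Let $\Theta$ and $\Psi$ be two functions as above, and suppose that
$N_\Theta^{-q}\nabla^2r\ge b\,\nabla^2\Theta$ for some function $b\ge0$. Regard
$S=-\nabla\Psi$ and $\tau=N_\Psi/N_\Theta$ as functions of $(x,t)$, where
$x=-\nabla\Theta$. Then
\begin{align*}
N_\Theta^{-k}\,\cB[\Psi]\ge{}&\Div\cY(Z_\Theta,S,\tau)
+(\Div Z_\Theta-b)\big(k(\tau-1)-\dv\xi\big)\\
&-2nb\,\tau\,\mathbf 1_{\{\det\nabla S>\tau^k\}} .
\end{align*}
\end{lem}

\begin{proof}
In this proof we write $Z_\Theta=(z,\pi)$. Let
$\Theta_s=\Theta+s(\Psi-\Theta)$, and let $\cB'$ be the derivative of
$\cB[\Theta_s]$ at $s=0$. At the point $(x+s\xi,t)$, the field $Z_{\Theta_s}$
equals $(\tau_s^{-q}z,\tau_s^{-p}\pi)$, where $\tau_s=1+s(\tau-1)$.
Differentiating \eqref{eq:div} in $s$ for fixed $(o,t)$, we get
\[
N_\Theta^{-k}\cB'-k(\tau-1)\Div Z_\Theta
=-\Div\big((\tau-1)(qz,p\pi)\big)-\tr\big(DZ_\Theta\,D(\xi,0)\big).
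\]
We also have
\[
\Div\big((\Div Z_\Theta)(\xi,0)-(\xi\cdot\nabla)Z_\Theta\big)
=\Div Z_\Theta\,\dv\xi-\tr\big(DZ_\Theta\,D(\xi,0)\big).
\]
Therefore
\begin{equation}\label{eq:lin}
N_\Theta^{-k}\big(\cB[\Theta]+\cB'\big)
=\Div\cY(Z_\Theta,S,\tau)+\Div Z_\Theta\,\big(k(\tau-1)-\dv\xi\big).
\end{equation}

The last two terms of $\cB$ lie above their linearizations. Computing the
remainder of the first term, we find
\begin{align*}
&N_\Theta^{-k}\big(\cB[\Psi]-\cB[\Theta]-\cB'\big)\\
&\qquad\ge N_\Theta^{-q}\tr\big[\nabla^2r\,(\tau W_\Psi-W_\Theta)\,\nabla^2\Psi\,(\tau W_\Psi-W_\Theta)\big]\\
&\qquad\ge b\,\big(\tau^2\tr(\nabla S)^{-1}-2n\tau+\dv S\big),
\end{align*}
because $\nabla S=\nabla^2\Psi\,W_\Theta$. Adding this to \eqref{eq:lin} gives
the desired inequality with its last term replaced by $bH$, where
\[
H:=\tau^2\tr(\nabla S)^{-1}-2n\tau+n+k(\tau-1).
\]
Since $k\le n$, we always have $H\ge-2n\tau$. Now suppose
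$\det\nabla S\le\tau^k$. The eigenvalues of $\nabla S$ are positive, so
$\tr(\nabla S)^{-1}\ge n\tau^{-k/n}$. With $\gamma=2-k/n\ge1$ we obtain
\[
H\ge n\big(\tau^\gamma-1-\gamma(\tau-1)\big)\ge0 .\qedhere
\]
\end{proof}

The factor $N_\Psi^{-k}$ in \eqref{eq:div} spoils the convexity. We shall choose
$\Psi$ so that this factor is absorbed by the Jacobian of $\nabla\Psi$, and
this leads to a parabolic equation. Fix $T=[t_0,t_1]\subset(0,1)$.

\begin{lem}\label{lem:MA}
Let $Q=[-R,R]^n$. Let $\rho,g$ on $Q\times T$ and $\sigma_0$ on $Q$ be smooth,
positive, and constant near $\partial Q$. Suppose that $\rho_t\ge0$ and
$\int_Q\rho(\cdot,t_0)=\int_Qg(\cdot,t_0)\sigma_0^k$. Then there is a smooth
function $\Psi$ on $Q\times T$ such that $\nabla^2\Psi>0$, each
$-\nabla\Psi(\cdot,t)$ is a diffeomorphism of $Q$, and
\[
\rho(-\nabla\Psi,t)\det\nabla^2\Psi=g\,\Psi_t^k,\qquad\Psi_t(\cdot,t_0)=\sigma_0 .
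\]
Moreover $\Psi_t\ge e^{-\|\partial_t\log g\|_\infty}\min\sigma_0$.
\end{lem}

\begin{proof}
Extend the data by even reflection in the faces of $Q$ to smooth periodic
functions. We look for $\Phi(y,t)=\frac12|y|^2+\psi(y,t)$, with $\psi$ periodic
and $\nabla^2\Phi>0$, such that
\begin{equation}\label{eq:Krylov}
k\log(-\Phi_t)+\log\det\nabla^2\Phi=f(y,\nabla\Phi,t),
\end{equation}
where $f(y,\eta,t)=\log\rho(y,t)-\log g(-\eta,t)$. By \cite{CE}, two smooth
positive periodic densities of equal mass are transported to one another by the
gradient of a smooth uniformly convex function of this form, which is unique up
to a constant. We take for $\Phi(\cdot,t_0)$ the one that transports
$\rho(y,t_0)\,dy$ to $g(-\eta,t_0)\sigma_0(-\eta)^k\,d\eta$. Equation
\eqref{eq:Krylov} is parabolic, so it has a unique smooth solution for a short
time.

Let $\sigma=-\Phi_t$, let $(\Phi^{ij})=(\nabla^2\Phi)^{-1}$, and let
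\[
\cP=-\frac k\sigma\,\partial_t+\Phi^{ij}\partial_{ij}-f_\eta\cdot\nabla
\]
be the linearized operator. Then $\cP\sigma=-f_t$. By the maximum principle
$\sigma$ is bounded above. Since $f_t\ge-\|\partial_t\log g\|_\infty$, it also
satisfies the stated lower bound. The gradient $\nabla\psi$ is bounded, by
periodicity and the convexity of $\Phi$.

Suppose that the maximum of $\log\Phi_{ee}+A|\nabla\psi|^2$, over unit vectors
$e$ and up to a given time, is attained at a time $t>t_0$. We may assume that
at this point $\nabla^2\Phi$ is diagonal, $e=e_1$ and $\Phi_{11}\ge1$.
Differentiating \eqref{eq:Krylov} twice gives
\[
\cP\Phi_{11}\ge\sum_{i,j}\frac{\Phi_{ij1}^2}{\Phi_{ii}\Phi_{jj}}-C\Phi_{11}^2,
\qquad\text{hence}\qquad\cP\log\Phi_{11}\ge-C\Phi_{11}.
\]
Since $\cP\psi_l=f_{y_l}+f_{\eta_l}$ is bounded, we also have
\[
\cP|\nabla\psi|^2\ge2\sum_i\frac{(\Phi_{ii}-1)^2}{\Phi_{ii}}-C\ge2\Phi_{11}-C' .
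\]
For large $A$ this bounds $\Phi_{11}$. So $\nabla^2\Phi$ is bounded above, and
by \eqref{eq:Krylov} also below. Thus the equation
$\Phi_t=-e^{f/k}(\det\nabla^2\Phi)^{-1/k}$ is uniformly parabolic, and it is
concave in $\nabla^2\Phi$. By the Evans--Krylov and Schauder estimates
\cite[Chapter XIV]{Li2}, the solution extends smoothly to all of $T$.

By uniqueness, $\psi$ is even with respect to the faces of $Q$. Hence
$\nabla\Phi(\cdot,t)$ maps $Q$ onto $Q$. The function
$\Psi(o,t)=\sup_y(-y\cdot o-\Phi(y,t))$ has all the required properties.
\end{proof}

\begin{thm}\label{thm:transport}
Let $\Omega'$ be a bounded open set, and let $1-v\in C_c^\infty(\Omega')$ with
$|\{v\le t_0\}|>0$. Let $\chi:\R^n\times T\to[0,1]$ be the square of a smooth
function, with compact support $\Sigma\subset G$. Then there are smooth maps
$S_j=x+\xi_j$ and smooth functions $\tau_j>0$ on $\Sigma$ such that, as
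$j\to\infty$:
\begin{enumerate}
\item The $S_j$ are uniformly bounded, and
$\sup_t\int\chi\,\mathbf 1_{\{S_j\notin\Omega'\}}\,dx\to0$.
\item $\dv S_j\ge n(\chi\tau_j^k)^{1/n}$ and
$\sup_t\int\chi\tau_j^k\,dx\le|\Omega'|+1$.
\item $\tau_j(\cdot,t_0)$ is a constant $\alpha_j$, and
$\alpha_j^k\ge|\{v\le t_0\}|/|K_{t_0}|-o(1)$.
\item With $B_j(t):=\int\chi\big(\xi_j\cdot\nabla\pi+k\pi(\tau_j-1)\big)\,dx$,
we have
\[
\frac1p\cE(v)\ge-\iint\cY(Z,S_j,\tau_j)\cdot D\chi\,dx\,dt+B_j(t_0)-B_j(t_1)-o(1).
\]
\end{enumerate}
\end{thm}

\begin{proof}
We first approximate $Z$ by fields of the form $Z_\Theta$. For $\kappa\in(0,1)$
let $w_\kappa=\sqrt{1+\kappa}\,w$ and $\Xi=\frac12(|x|^2+w_\kappa^2)$. By
\eqref{eq:concave} we have $\nabla^2\Xi\le-\kappa\,\mathrm{Id}$. So
$(x,t)\mapsto(o,t)=(\nabla\Xi,t)$ is a diffeomorphism of $G$ onto an open set
$G'$. On $\R^n\times(0,1)$ put
\begin{gather*}
\Theta(o,t)=\sup_{x\in\inte K_t}(\Xi-x\cdot o),\\
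r_\kappa(o,t)=\sqrt{2\Theta+|o|^2}=\sup_{x\in\inte K_t}|(x-o,w_\kappa)| .
\end{gather*}
Then $r_\kappa$ is positive, and it is convex and $1$-Lipschitz in $o$. On $G'$
both functions are smooth, $\nabla^2\Theta>0$, $x=-\nabla\Theta$, and
\begin{gather*}
r_\kappa=w_\kappa\sqrt{1+|\nabla w_\kappa|^2},\qquad
r_\kappa\nabla r_\kappa=w_\kappa\nabla w_\kappa,\qquad
\Theta_t=w_\kappa\partial_tw_\kappa,\\
r_\kappa\nabla^2r_\kappa=\nabla^2\Theta+\mathrm{Id}-\nabla r_\kappa\otimes\nabla r_\kappa
\ge\nabla^2\Theta .
\end{gather*}
Compare these formulas with \eqref{eq:Zw}, and note that
$c=N^{-q}/(w\sqrt{1+|\nabla w|^2})$. Given $j$, take $\kappa$ small, and then
let $r$ be a sufficiently fine mollification of $r_\kappa$ in $(o,t)$. We obtain
\begin{equation}\label{eq:frame}
\|Z_\Theta-Z\|_{C^2(\Sigma)}\le1/j,\qquad
N_\Theta^{-q}\nabla^2r\ge b\,\nabla^2\Theta\ \text{ on }\Sigma,
\end{equation}
with $b=(1-1/j)c$. Here and below we identify $G$ with $G'$. Fix a cube $Q$,
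independent of $j$, whose interior contains $\overline{\Omega'}$ and all points
$o$ coming from $\Sigma$.

Next we construct $\Psi$. For the moment $j$ is fixed and constants may depend
on it. Let $\omega_0=N_\Theta^{-k}\det\nabla^2\Theta$, so that
$\omega_0\,do=N_\Theta^{-k}\,dx$. For $\delta>0$ so small that
$\delta r^k\le\omega_0$ on $\Sigma$, and for $0<\varepsilon<1-t_1$, define on
$Q\times T$
\[
\omega=\chi\omega_0+\delta(1-\chi)r^k,\qquad
\rho(y,t)=\varepsilon+(1-\varepsilon)\,\vartheta(t-v(y)).
\]
Here $\vartheta$ is smooth and nondecreasing, vanishes on
$(-\infty,-\varepsilon]$, and equals $1$ on $[0,\infty)$. Let $\sigma$ be a
smooth positive function on $Q$, constant near $\partial Q$, which equals
$\Theta_t$ on $\Sigma\cap\{t=t_0\}$. We apply Lemma \ref{lem:MA} with
$g=\omega/r^k$ and $\sigma_0=\alpha\sigma$. The constant $\alpha$ is fixed by
the equality of masses, so
\[
\alpha^k\ge\frac{|\{v\le t_0\}|}{|K_{t_0}|+C\delta}.
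\]
We get a function $\Psi$ for which $N_\Psi$ has a positive lower bound
independent of $\varepsilon$, and
\begin{equation}\label{eq:push}
\rho\,dy=\omega N_\Psi^k\,do\qquad\text{under }y=-\nabla\Psi(o,t).
\end{equation}
Define $S$ and $\tau$ on $\Sigma$ as in Lemma \ref{lem:point}. Then
$\tau(\cdot,t_0)=\alpha$. By \eqref{eq:push}, for each $t$ and each Borel set
$E\subset Q$,
\begin{equation}\label{eq:jac}
\chi\tau^k\le\rho(S,t)\det\nabla S\le\tau^k,\qquad
\int\chi\tau^k\,\mathbf 1_E(S)\,dx\le\int_E\rho\,dy .
\end{equation}
We have $\rho\le1$, and $\rho=\varepsilon$ outside $\Omega'$. So (1)--(3) hold
if we choose first $\delta$ and then $\varepsilon$ small enough, depending on
$j$.

It remains to prove (4). Write $Z_\Psi=(\tilde z,\tilde\pi)$. Since
$|\nabla r|\le1$, Young's inequality gives
$\tilde z\cdot\nabla v-\tilde\pi\le\frac1p|\nabla v|^p$. We multiply by
$(1-\varepsilon)\vartheta'(t-v)$, integrate by parts over $Q\times T$, and use
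\eqref{eq:div} and \eqref{eq:push}. This gives
\begin{align*}
\frac1p\cE(v)&\ge-\iint Z_\Psi\cdot D\rho\,dy\,dt\\
&\ge\iint\omega\,\cB[\Psi]\,do\,dt
-\frac qp\Big[\int\omega N_\Psi\,do\Big]_{t_0}^{t_1}-C_\delta\,\varepsilon ,
\end{align*}
where the last term accounts for $\partial Q$.

Consider the part $\delta(1-\chi)r^k$ of $\omega$. We use
$\cB[\Psi]\ge-q\,\partial_tN_\Psi$ and integrate by parts in $t$. Its
contribution is then at least
\[
-C\delta\sup_t\int_QN_\Psi\,do\ge-C\delta^{1-1/k},
\]
because $\omega\ge\delta r^k$ and $\int\omega N_\Psi^k\,do\le|Q|$.

To the part $\chi\omega_0$ we apply Lemma \ref{lem:point}. By \eqref{eq:jac},
the inequality $\det\nabla S>\tau^k$ can hold only where $\rho(S,t)<1$. Since
$\iint_{\{\rho<1\}}\rho\le2\varepsilon|Q|$, the integral of $\chi\tau$ over
this set is at most $C\varepsilon^{1/k}$. Thus for small $\delta$ and
$\varepsilon$ we have
\begin{align*}
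\frac1p\cE(v)\ge{}&\iint\chi\Div\cY(Z_\Theta,S,\tau)\,dx\,dt
-\Big[\int\chi\,\pi_\Theta\,\tau\,dx\Big]_{t_0}^{t_1}\\
&+\iint\chi\,(\Div Z_\Theta-b)\big(k(\tau-1)-\dv\xi\big)\,dx\,dt-\frac1j ,
\end{align*}
where $\pi_\Theta$ is the last component of $Z_\Theta$.

We take $S_j=S$ and $\tau_j=\tau$, and integrate by parts so that no derivative
falls on them. The $S_j$ are uniformly bounded. Since
$|D\chi|\le C\chi^{1/2}$ and $k>2$, property (2) bounds
$\int(\chi+|D\chi|)\tau_j\,dx$ uniformly in $j$ and $t$. By \eqref{eq:frame} and
$\Div Z=c$, the integral containing $\Div Z_\Theta-b$ therefore tends to zero,
and in the other terms we may replace $Z_\Theta$ by $Z$ with an error $o(1)$.
The last component of $\cY(Z,S,\tau)$, minus $\pi\tau$, equals
$-k\pi(\tau-1)-\xi\cdot\nabla\pi$. This gives (4).
\end{proof}

\section{The Original Problem}

We now compare the convex solution with an arbitrary competitor. We allow the
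competitor to live in a different container, since this is what will give
uniqueness. Note that $u$ is $C^1$ up to $\partial\Omega$ by \cite{Li1}, and
that $\nabla u\ne0$ there by Hopf's lemma.

\begin{thm}\label{thm:ineq}
Let $u=u_K$ be a convex solution in $\Omega$, and let $V=|K|$. For every
bounded open set $\Omega'$ and every $v\in\cA(\Omega',V)$ we have
\begin{equation}\label{eq:main}
\cE(v)\ge\cE(u)-q\int_{\partial\Omega}\big(h_{\Omega'}(\nu)-h_\Omega(\nu)\big)|\nabla u|^p\,d\sigma .
\end{equation}
In particular, $u$ minimizes $\cE$ in $\cA(\Omega,V)$.
\end{thm}

\begin{proof}
Fix $0<t_0<t_1<1$, and let $v$ first be as in Theorem \ref{thm:transport}. Let
$\phi$ be the square of a smooth nondecreasing function, with $\phi=0$ on
$(-\infty,1]$ and $\phi=1$ on $[2,\infty)$. We apply that theorem with
$\chi=\phi(w/s)$, whose support is compact in $G$ by Lemma \ref{lem:U}. We let
$j\to\infty$ and then $s\to0$, and $\liminf$ will refer to this iterated limit.
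By (1), the points where $S_j\notin\Omega'$ do not contribute to the limit of
an integral of $\xi_j$ against a bounded multiple of $|D\chi|$. Below, $C$
depends only on $n,p,\lambda,\Omega,\Omega'$.

For the double integral we use the variables $(x,w)$, so that
$dx\,dt=U_w\,dx\,dw$. Let $\cY_j=\cY(Z,S_j,\tau_j)$. From \eqref{eq:dpi} we
compute
\begin{align*}
-U_w\,\cY_j\cdot Dw={}&\frac1p|\nabla U|^p-cwU_w+q(\tau_j-1)\,cwU_w\\
&+w\,\xi_j\cdot\big(U_w\nabla_xc-c_w\nabla_xU\big),
\end{align*}
where $c$ is differentiated as a function of $(x,w)$. This has to be integrated
against $s^{-1}\phi'(w/s)\,dx\,dw$ over $\{t_0<U<t_1\}$. For small $s$, only
points $x$ in a fixed compact subset of $\Omega\setminus K$ are involved. Since
$\tau_j>0$ and $cwU_w>0$, Lemma \ref{lem:base} gives
\begin{equation}\label{eq:bulk}
\liminf\Big(-\iint\cY_j\cdot D\chi\Big)
\ge\frac1p\int_{\{t_0<u<t_1\}}|\nabla u|^p\,dx=\frac{t_1-t_0}{p}\,\cE(u).
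\end{equation}

For fixed $t$, the measure $|\nabla\chi|\,dx$ is an average of the surface
measures of the hypersurfaces $\{U(\cdot,w)=t\}$ with $s\le w\le2s$, and
$-\nabla\chi$ points along their outer normals. By Lemma \ref{lem:base} these
hypersurfaces converge to $\partial K_t$ in $C^1$, and $\pi$ converges on them
to $\frac qp|\nabla u|^p$.

Let $\pi_0=\frac qp\lambda^p$. By Theorem \ref{thm:hull} we have
$0<\pi\le\pi_0$. At $t=t_0$ we write
\[
B_j(t_0)=\int(\pi_0-\pi)\big(\chi\dv\xi_j+\xi_j\cdot\nabla\chi\big)\,dx
+k(\alpha_j-1)\int\chi\pi\,dx .
\]
By (2), $\dv\xi_j\ge n(\alpha_j^{k/n}-1)$ where $\chi=1$, and $\dv\xi_j\ge-n$
everywhere. The measure of $\{0<\chi(\cdot,t_0)<1\}$ tends to zero with $s$.
Hence (3) gives
\begin{equation}\label{eq:bottom}
\liminf B_j(t_0)\ge-C\Big(1-\frac{|\{v\le t_0\}|}{|K_{t_0}|}\Big)^+
-C\int_{\partial K_{t_0}}\big(\lambda^p-|\nabla u|^p\big)\,d\sigma .
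\end{equation}
At $t=t_1$ we write
\[
-B_j(t_1)=\int\pi\,\xi_j\cdot\nabla\chi\,dx
+\int\chi\pi\big(\dv\xi_j-k(\tau_j-1)\big)\,dx .
\]
Using (1) for the first integral, and (2) and H\"older's inequality for the
second, we get
\begin{equation}\label{eq:top}
\begin{split}
\liminf\big(-B_j(t_1)\big)\ge{}&-\frac qp\int_{\partial K_{t_1}}
\big(h_{\Omega'}(\nu)-x\cdot\nu\big)|\nabla u|^p\,d\sigma\\
&-C\,\|\pi(\cdot,t_1)\|_{L^{k/p}(K_{t_1})} .
\end{split}
\end{equation}

Thus $\frac1p\cE(v)$ is at least the sum of the right hand sides of
\eqref{eq:bulk}--\eqref{eq:top}. A general $v\in\cA(\Omega',V)$ is a
$W^{1,p}$ limit of functions $v_m$ with $1-v_m\in C_c^\infty(\Omega')$, and
these satisfy $\liminf_m|\{v_m\le t_0\}|\ge V$. So the same bound holds for
$v$, with $V$ in place of $|\{v\le t_0\}|$.

Now let $t_0\to0$. Then $|K_{t_0}|\to V$, and by \eqref{eq:weakBC} the right
hand side of \eqref{eq:bottom} tends to zero. Finally let $t_1\to1$. For each
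$x\in\Omega$ we have $w(x,t_1)\to\infty$. By Lemma \ref{lem:U} and the interior
gradient estimate for $1-U$, it follows that $\pi(x,t_1)\to0$. As
$\pi\le\pi_0$, the norm in \eqref{eq:top} tends to zero. Since
$\partial K_{t_1}\to\partial\Omega$ in $C^1$, we obtain \eqref{eq:main}.
\end{proof}

\begin{lem}\label{lem:collar}
If $v$ minimizes $\cE$ in $\cA(\Omega,V)$, then
$v\ge1-\Lambda\dist(\cdot,\partial\Omega)$ a.e.\ in $\Omega$, for some
$\Lambda>0$.
\end{lem}

\begin{proof}
By Theorems \ref{thm:exist} and \ref{thm:ineq}, $I(\Omega,V-m)$ is the capacity
of a convex body of volume $V-m$. Applying Lemma \ref{lem:grow} and the
isoperimetric inequality to this body, we find $C_0$ such that
\[
I(\Omega,V)\le I(\Omega,V-m)+C_0m\qquad\text{for small }m\ge0 .
\]
For a unit vector $e$ let $\ell=1-\Lambda(h_\Omega(e)-x\cdot e)$. Then
$m:=|\{v=0<\ell\}|\le C/\Lambda$ and $\max\{v,\ell\}\in\cA(\Omega,V-m)$. For
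large $\Lambda$, Lemma \ref{lem:cut} gives $q\Lambda^pm\le C_0m$, hence $m=0$.
The last assertion of that lemma then gives $v\ge\ell$. Now take the supremum
over a countable dense set of directions $e$.
\end{proof}

\begin{thm}\label{thm:unique}
Let $u=u_K$ be a convex solution with $|K|=V$. Then $u$ is the only minimizer of
$\cE$ in $\cA(\Omega,V)$.
\end{thm}

\begin{proof}
Let $v$ be a minimizer. By Lemma \ref{lem:collar} we have $v\ge1/2$ in a
connected collar of $\partial\Omega$, which we take to be disjoint from $K$.
Variations supported in the collar respect the constraint. So $v$ is
$p$-harmonic there, and it is $C^1$ up to $\partial\Omega$.

Choose a small ball $B$ centered on $\partial\Omega$, with $B\cap\Omega$ inside
the collar, such that $\partial\Omega\cap B$ has positive Gauss curvature. For
$\zeta\in C_c^\infty(B;\R^n)$ let $F_s=\mathrm{id}+s\zeta$ and
$\Omega_s=F_s(\Omega)$. Then $v\circ F_s^{-1}\in\cA(\Omega_s,V)$, and
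Hadamard's formula gives
\[
\cE(v\circ F_s^{-1})=\cE(v)-sq\int_{\partial\Omega}|\nabla v|^p\,\zeta\cdot\nu\,d\sigma+o(s).
\]
A supporting hyperplane of $\Omega$ either touches $\overline\Omega$ at a single
point or touches it only outside $B$. Therefore
$(h_{\Omega_s}(\nu)-h_\Omega(\nu))/s\to\zeta\cdot\nu$ pointwise and boundedly
on $\partial\Omega$. We apply \eqref{eq:main} with $\Omega'=\Omega_s$ for both
signs of $s$. Since $\cE(v)=\cE(u)$, we get
\[
\int_{\partial\Omega}\big(|\nabla v|^p-|\nabla u|^p\big)\,\zeta\cdot\nu\,d\sigma=0 .
\]
We have $v\le1$ by truncation. Hence $\nabla v=\nabla u\ne0$ on
$\partial\Omega\cap B$.

Near this piece of the boundary both functions are smooth, and $v-u$ solves a
linear elliptic equation with smooth coefficients and zero Cauchy data. By
unique continuation \cite{Ar}, $v=u$ on an open subset of the collar. A
$p$-harmonic function is $C^1$, and it is analytic where its gradient does not
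vanish. Since $\nabla u\ne0$, the interior of $\{v=u\}$ is relatively closed in
the collar. So $v=u$ in the whole collar.

Let $t_*$ be the infimum of all $t\in(0,1)$ such that $v=u$ outside $K_t$.
Suppose $t_*>0$. Then the restriction of $v/t_*$ is a minimizer in
$\cA(\inte K_{t_*},V)$, and $\inte K_{t_*}$ is a smooth convex domain. By Lemma
\ref{lem:collar}, $v\ge t_*/2$ in a two-sided neighborhood of
$\partial K_{t_*}$, so $v$ is $p$-harmonic there. By analyticity, as before,
$v=u$ near $\partial K_{t_*}$, which is a contradiction. Thus $v=u$ outside
$K$, and $\cE(v)=\cE(u)$ forces $v=0$ in $K$.
\end{proof}

\begin{cor}\label{cor:BM}
Let $\Omega_0,\Omega_1$ be bounded convex domains, not necessarily smooth, and
let $0<V<\min\{|\Omega_0|,|\Omega_1|\}$. For $0\le s\le1$ we have
\[
I\big((1-s)\Omega_0+s\Omega_1,V\big)\le(1-s)\,I(\Omega_0,V)+s\,I(\Omega_1,V).
\]
\end{cor}

\begin{proof}
Let $\Omega$ be a smooth bounded convex domain containing
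$\Omega_s=(1-s)\Omega_0+s\Omega_1$. Then
$h_\Omega\ge(1-s)h_{\Omega_0}+sh_{\Omega_1}$. Combining \eqref{eq:main} for
$\Omega'=\Omega_0$ and $\Omega'=\Omega_1$, we see that $I(\Omega,V)$ is at most
the right hand side above. Now let $\Omega$ shrink to $\Omega_s$. Along a
subsequence the minimizers converge, weakly in $W^{1,p}$ and a.e., to an
element of $\cA(\Omega_s,V)$. The claim follows by lower semicontinuity.
\end{proof}

The problem of \cite{FSS} concerns maps $\mathbf u=(u^1,\dots,u^m)$ with
boundary values $\boldsymbol\varphi$ and support of volume $1<|\Omega|$, whose
components are $p$-harmonic in $\{|\mathbf u|>0\}$. One minimizes
$J(\mathbf u)=\int_{\partial\Omega}\Gamma(x,A_\nu\mathbf u)\,d\sigma$, where
$A_\nu u^i=|\nabla u^i|^{p-2}\partial_\nu u^i$.

\begin{cor}\label{cor:system}
Suppose $\Gamma(x,\xi)=\sum_i\psi_i\xi_i$, and that all $\psi_i$ and
$\varphi^i$ are positive constants. Then $J$ has exactly one minimizer, namely
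$\boldsymbol\varphi\,u_K$, where $u_K$ is the convex solution with
$|K|=|\Omega|-1$.
\end{cor}

\begin{proof}
Integration by parts gives
$J(\mathbf u)=\sum_i\psi_i(\varphi^i)^q\,\cE(u^i/\varphi^i)$. Each
$u^i/\varphi^i$ belongs to $\cA(\Omega,|\Omega|-1)$, so Theorem
\ref{thm:unique} applies to each term.
\end{proof}

\section{Regularity of the free boundary}

Since $K$ is convex, the free boundary is locally a Lipschitz graph. Ferrari and
Lederman \cite{FL} proved that Lipschitz free boundaries of viscosity solutions
of the one-phase problem for the $p$-Laplacian are $C^{1,\alpha}$. So we only
have to verify the free boundary condition in the viscosity sense.

\begin{thm}\label{thm:reg}
If $u=u_K$ is a convex solution, then $\partial K$ is analytic, $K$ is strictly
convex, and $u$ solves \eqref{eq:Bern} in the classical sense.
\end{thm}

\begin{proof}
Let $x_0\in\partial K$, and let $\varphi\in C^2$ satisfy $\varphi(x_0)=0$ and
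$\nabla\varphi(x_0)\ne0$. If $\varphi^+$ touches $u$ from below at $x_0$, then
$|\nabla\varphi(x_0)|\le\lambda$ by \eqref{eq:convsol}.

Suppose $\varphi^+$ touches $u$ from above, and let $e$ be the direction of
$\nabla\varphi(x_0)$. Near $x_0$ the body $K$ contains $\{\varphi\le0\}$, so
$(K-x_0)/s$ converges to $\{x\cdot e\le0\}$ as $s\to0$. Along a subsequence,
$u(x_0+sx)/s$ converges to a Lipschitz function that vanishes in this
half-space and is $p$-harmonic in its complement. By odd reflection and the
interior $C^{1,\alpha}$ estimate on large balls, the limit is
$\mu(x\cdot e)^+$, where $0\le\mu\le|\nabla\varphi(x_0)|$.

By \eqref{eq:weakBC}, the distribution $\Delta_pu$ is $\lambda^q$ times the
surface measure of $\partial K$. This identity passes to the blow-up limit.
Indeed, the gradients converge boundedly a.e., and the surface measures of
converging convex sets converge locally weakly. Hence $\mu=\lambda$, and
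$|\nabla\varphi(x_0)|\ge\lambda$.

Thus $u$ is a viscosity solution, and $\partial K$ is $C^{1,\alpha}$ by
\cite{FL}. Then $u$ is $C^{1,\alpha}$ up to $\partial K$, with
$|\nabla u|=\lambda$ there. The equation is nondegenerate near $\partial K$, so
the hodograph method \cite{KN} shows that $\partial K$ is analytic. A compact
analytic hypersurface contains no segment, so $K$ is strictly convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:exist} gives a convex solution with $|K|=V$. It is the unique
minimizer by Theorems \ref{thm:ineq} and \ref{thm:unique}, and it has the stated
regularity by Theorem \ref{thm:reg}. Any solution of \eqref{eq:Bern} whose zero
set is a convex body of volume $V$ is a convex solution, by the remark in
Section 2. So it coincides with the minimizer, by Theorem \ref{thm:unique}.
\end{proof}

\end{document}
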